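\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,float,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatname{algorithm}{Mechanism}

\newcommand{\acc}{\mathbf{A}}
\newcommand{\rej}{\mathbf{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\E}{\mathbb{E}}

\title{Exact Coalition-Proof Voting:\\ Optimal Aggregation of Voter Information and Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a vote between two alternatives whose merits depend on a hidden binary state, about which each voter holds a private signal. Schoenebeck and Tao gave a mechanism that finds the informed majority's choice with exponentially small error and makes truth-telling an $\varepsilon$-strong Bayes Nash equilibrium, where $\varepsilon>0$ is exponentially small.

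We show that $\varepsilon=0$ is attainable, and we determine the least possible error of an exact strong equilibrium, over all mechanisms and up to a constant factor. For binary signals it is the error of an observer who sees only the signals of the largest group of like-minded swing voters. We also find the optimal exponent for approximate equilibria, which is more than twenty times the original one. Finally, a mechanism that knows nothing about the electorate can combine an exact equilibrium with any subexponential error rate, but not with an exponential one.
\end{abstract}

\section{Introduction}
A vote has to settle conflicts of interest, and it has to pool what the voters know. These tasks interfere with each other, since a voter who cares about the result may misreport what she knows. The interference is greater when voters coordinate.

Consider a town voting on a new bridge that may or may not relieve congestion. Some residents support it either way, and some oppose it either way. The rest want it only if it works. Even these residents do not fully agree: one mostly fears a useless bridge, while another mostly fears a missed opportunity. We show that this last disagreement determines how much information a coalition-proof procedure can use.

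\subsection{Informal Setting}
We work in the model of Schoenebeck and Tao~\cite{ST}. There are $T$ agents, two alternatives and two possible worlds. Each agent sees a private signal about the world. \emph{Predetermined} agents favor the same alternative in both worlds. \emph{Contingent} agents, a fraction $\alpha_C$ of the population, want the alternative that fits the world. The target is the \emph{majority wish}, which is what a fully informed majority would choose. We want truth-telling to be a \emph{strong} Bayes Nash equilibrium, so that no coalition can help one of its members without hurting another.

\subsection{Imperfectly Informed Voters in Coalitions}
\paragraph{Truthful mechanisms.}
For binary signals, the main result of~\cite[Theorems 3.2 and 3.3]{ST} is a mechanism with error at most $2\exp(-2c^2\alpha_CT)$ in which no coalition gains more than $\varepsilon=(2B^2+4B)\exp(-2c^2\alpha_CT)$. Here $B$ bounds the utilities, and $c$ depends on the prior and the signal distribution. The equilibrium is exact only in the limit $T\to\infty$.

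\paragraph{Strategic voting.}
Han, Schoenebeck, Tao and Xia~\cite{HSTX} showed that, under majority voting with predetermined agents voting for their favorites, vanishing error is equivalent to $o(1)$-strong equilibrium. They also found instances, with two contingent agents, in which majority voting has no exact strong equilibrium. Later papers treat two-round voting~\cite{TwoRound}, antagonistic preferences~\cite{DTW} and coalitions of bounded size~\cite{Bounded}, again through approximate equilibria. To our knowledge, earlier work neither achieves $\varepsilon=0$ in general nor determines the optimal error rate.

\subsection{Our Results}
Let $\beta_k$ be the least error of an observer who sees $k$ signals. It decays as $e^{-(1+o(1))\Gamma k}$, where $\Gamma$ is the Chernoff information of a signal.

\paragraph{Approximate equilibrium (Section~\ref{sec:approx}).}
The best value of $\max\{\text{error},\varepsilon\}$ over all mechanisms is $\Theta(\beta_{\alpha_CT})$, and it is attained under the informational assumptions of~\cite{ST}. This replaces $2c^2$ by the optimal constant $\Gamma\ge\frac{81}{4}\cdot2c^2$.

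\paragraph{Exact equilibrium (Section~\ref{sec:exact}).}
One might hope for the same error with $\varepsilon=0$. Our main theorem shows that this fails in general, and gives the correct answer. The \emph{weight} of a contingent agent is her cost of a wrong acceptance divided by her cost of a wrong rejection. With binary signals, let $\rho$ be the factor by which changing one signal from low to high multiplies the posterior odds. Let $k^*$ be the largest number of contingent agents whose weights differ pairwise by factors less than $\rho^2$.\footnote{If every agent is contingent and the two extreme weights have ratio exactly $\rho^2$, put $k^*=T$.} Then
\[
\text{the least error of an exact strong equilibrium, over all mechanisms, is }\Theta(\beta_{k^*}).
\]
This is always exponentially small in $T$. For example, let signals be correct with probability $0.6$, so that $\rho^2\approx5.06$, and let the contingent agents form two equal groups. With weights $1$ and $5$, exactness costs only a constant factor. With weights $1$ and $6$, it halves the exponent. We prove the theorem for any finite number of signals.

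\paragraph{Unknown electorates (Section~\ref{sec:unknown}).}
The optimal exact mechanism is anonymous, but it is tuned to the distribution of utilities. Some tuning is unavoidable. Every mechanism that is independent of the utilities and capable of exponentially small error, including the one in~\cite{ST}, has instances with no exact strong equilibrium. Conversely, for binary signals, every subexponential rate is achieved by an exact mechanism that knows none of the parameters.

\subsection{Additional Related Work}
Austen-Smith and Banks~\cite{AB} observed that voting one's signal need not be a Nash equilibrium. We describe agents by thresholds of doubt, as Feddersen and Pesendorfer~\cite{FP} do. Coughlan~\cite{Coughlan} showed that jurors with close thresholds can communicate truthfully before a vote. Li, Rosen and Suen~\cite{LRS} showed that conflict within a committee forces information to be coarsened into intervals. Our answer has both features. However, those results concern individual deviations, and our lower bound comes from trades between agents.

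Gerardi, McLean and Postlewaite~\cite{GMP} create incentives without payments by slightly distorting the decision, and their mechanisms resist small groups. Chwe~\cite{Chwe} uses a non-monotone rule for a similar purpose. We borrow the idea of distortion. We give it a product form, which resists coalitions of every size and increases the error by only a constant factor. Section~\ref{sec:unknown} elicits commonly known facts by comparing reports, a standard device of implementation theory~\cite{Maskin}.

\section{Model and Preliminaries}
An odd number $T$ of agents choose between $\acc$ (accept) and $\rej$ (reject). The world is $L$ or $H$, with probabilities $P_L$ and $P_H$. Given world $n$, the signals $S_t\in\calS=\{1,\dots,M\}$, $M\ge2$, are independent, with $\Pr(S_t=m)=P_{mn}$. We assume that $P_L$, $P_H$ and all $P_{mn}$ are positive, and we call the smallest of them $p$. The likelihood ratios $r_m=P_{mH}/P_{mL}$ are strictly increasing, and $\rho_m=r_{m+1}/r_m$. The main setting of~\cite{ST} is $M=2$.

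Agent $t$ has a utility function $v_t:\{L,H\}\times\{\acc,\rej\}\to\{0,\dots,B\}$ with $v_t(H,\acc)>v_t(L,\acc)$ and $v_t(L,\rej)>v_t(H,\rej)$. She is never indifferent between the alternatives. Thus
\[
a_t=v_t(L,\rej)-v_t(L,\acc)\qquad\text{and}\qquad b_t=v_t(H,\acc)-v_t(H,\rej)
\]
are nonzero integers with $a_t+b_t>0$. Her \emph{threshold} is $\theta_t=a_t/(a_t+b_t)$. She prefers $\acc$ exactly when the probability of $H$ exceeds $\theta_t$. The candidate-friendly, contingent and candidate-unfriendly agents are
\[
F=\{t:\theta_t<0\},\qquad C=\{t:0<\theta_t<1\},\qquad U=\{t:\theta_t>1\},
\]
and their fractions are $\alpha_F,\alpha_C,\alpha_U$. The \emph{weight} of $t\in C$ is $w_t=a_t/b_t=\theta_t/(1-\theta_t)$. It takes at most $B^2$ values, all in $[1/B,B]$.

If $F$ or $U$ is a majority, there is nothing to learn. We therefore assume $\alpha_F,\alpha_U<\frac12$, so the majority wish is $\acc$ in world $H$ and $\rej$ in world $L$. The prior, the signal distribution and the three fractions are common knowledge. They and $B$ stay fixed as $T$ grows. A \emph{constant} may depend only on $B$, the prior and the signal distribution.

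\subsection{Strategies and Strong Equilibria}
A mechanism maps reports to a lottery over $\{\acc,\rej\}$. A strategy maps an agent's signal to a possibly random report. The \emph{error vector} and the \emph{error} of a profile $\Sigma$ are
\[
(x,y)=\bigl(P_L\Pr(\acc\mid L),\;P_H\Pr(\rej\mid H)\bigr)\qquad\text{and}\qquad I(\Sigma)=x+y.
\]
Up to an additive constant, the ex-ante utility of agent $t$ is $-a_tx-b_ty$.

\begin{definition}[\cite{ST}]
A profile is an \emph{$\varepsilon$-strong Bayes Nash equilibrium} if no coalition can change its strategies so that no member's ex-ante utility falls and some member's rises by more than $\varepsilon$. For $\varepsilon=0$ we call it an \emph{exact strong equilibrium}, and we say that a coalition with such a deviation \emph{blocks}.
\end{definition}

Our lower bounds use only deviations in which agents randomize independently. Our upper bounds hold even if a coalition shares a coin that is independent of the signals.

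We write $\Delta=(\Delta x,\Delta y)$ for the change in the error vector caused by a deviation, and we put
\[
\Lambda_\theta(x,y)=\theta x+(1-\theta)y.
\]
Agent $t$ weakly gains if and only if $\Lambda_{\theta_t}(\Delta)\le0$. The \emph{span} of a coalition is the smallest interval containing its members' thresholds. The next lemma is a form of the no win-win principle of~\cite{ST}.

\begin{lemma}\label{lem:span}
If no member of a coalition $D$ loses, then $\Lambda_\theta(\Delta)\le0$ for every $\theta$ in the span of $D$. In particular, $D$ cannot block if, for some $\theta$ in its span, each of its pure deviations has $\Delta=0$ or $\Lambda_\theta(\Delta)>0$.
\end{lemma}
\begin{proof}
The quantity $\Lambda_\theta(\Delta)$ is affine in $\theta$ and linear in $\Delta$, and every deviation is a mixture of pure ones.
\end{proof}

\subsection{The Bayes Error}
Given some observations, the \emph{Bayes rule} outputs $\acc$ if and only if $H$ is the more likely world. No rule based on the same observations, randomized or not, has smaller error. Let $\beta_k$ be its error on $k$ signals. Chernoff~\cite{Chernoff} showed that $\beta_k\le e^{-\Gamma k}$ and $-\frac1k\ln\beta_k\to\Gamma$, where
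\[
\Gamma=-\min_{0\le s\le1}\ln\sum_mP_{mL}^{\,s}P_{mH}^{\,1-s}>0.
\]

\section{Optimal Approximate Equilibria}\label{sec:approx}
Mechanism~\ref{mech:approx} is anonymous and knows none of the parameters. It is a small variation on the cutoff ballot of~\cite[Appendix B]{ST} and on the two-round equilibria of~\cite{TwoRound}. With binary signals, its only numerical question is: \emph{above how many recorded high signals would you consider $H$ more likely than $L$?}

\begin{algorithm}[H]
\caption{Voting by Bayes Cutoffs}\label{mech:approx}
\begin{algorithmic}[1]
\STATE Each agent reports a type $F$, $C$ or $U$. An agent reporting $C$ adds a signal, scores $z_1,\dots,z_M$ and a cutoff $q$.
\STATE Record the signal $M$ for each report $F$, and the signal $1$ for each report $U$. Let $s_1,\dots,s_T$ be the resulting signals.
\STATE Count $F$ as a vote for $\acc$ and $U$ as a vote for $\rej$. Count $C$ as a vote for $\acc$ if $\sum_tz_{s_t}>q$ for that agent's scores and cutoff, and for $\rej$ otherwise.
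\STATE Output the alternative with more votes.
\end{algorithmic}
\end{algorithm}

A truthful contingent agent describes the Bayes rule. She reports $z_m=\ln r_m$ and $q=\ln(P_L/P_H)+|F|\ln r_M+|U|\ln r_1$.

\begin{theorem}\label{thm:approx}
\begin{enumerate}
\item[(i)] In Mechanism~\ref{mech:approx}, truth-telling has error $\beta_{|C|}$ and is a $B^2\beta_{|C|}$-strong Bayes Nash equilibrium.
\item[(ii)] In every mechanism, every $\varepsilon$-strong Bayes Nash equilibrium $\Sigma$ satisfies $I(\Sigma)+2\varepsilon\ge\beta_{|C|}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) All contingent agents vote for the Bayes decision on the signals of $C$. That decision wins, since $C\cup F$ and $C\cup U$ are both majorities. So $x+y=\beta_{|C|}$.

Consider a deviation in which no member of $D$ loses. Clearly $\Delta x\ge-x$ and $\Delta y\ge-y$. If $D\subseteq F$, the deviation cannot add a vote for $\acc$ at any signal profile, so nobody in $D$ gains. The case $D\subseteq U$ is symmetric. If $D$ meets both $F$ and $U$, then Lemma~\ref{lem:span} with $\theta=0,1$ gives $\Delta x,\Delta y\le0$, so each gain is at most $B(x+y)$. In the remaining case $D$ has a contingent member. Since she does not lose, $\Delta x\le By$ and $\Delta y\le Bx$. A member of $F$ has $|a_t|\le B-1$, so she gains at most $(B-1)By+By=B^2y$. Likewise a member of $U$ gains at most $B^2x$, and a member of $C$ gains at most $B(x+y)$.

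(ii) Let each agent in $F$ discard her signal and play her strategy on a fresh sample from $P_{\cdot H}$. Then $\Delta y=0$. As each of them gains $|a_t|\Delta x$, we have $\Delta x\le\varepsilon$. Similarly, if the agents in $U$ play on fresh samples from $P_{\cdot L}$, then $\Delta x=0$ and $\Delta y\le\varepsilon$. Now make both changes. The second has no effect in world $L$ and the first has none in world $H$, so the error is at most $I(\Sigma)+2\varepsilon$. The outcome now depends only on the signals of $C$, so the error is at least $\beta_{|C|}$.
\end{proof}

To compare with~\cite{ST}, let $M=2$ and $d=P_{2H}-P_{2L}$. Their constant $c$ is at most a third of each of three gaps that sum to $d$, so $2c^2\le2d^2/81$. Taking $s=\frac12$ and applying Cauchy--Schwarz gives $\Gamma\ge-\frac12\ln(1-d^2)\ge d^2/2$. Hence $\Gamma\ge\frac{81}4\cdot2c^2$.

\section{Optimal Exact Equilibria}\label{sec:exact}
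\subsection{Main Theoretical Result}
\emph{Cut $m$} separates signal $m$ from signal $m+1$. A set of cuts divides $\calS$ into intervals, which we call \emph{cells}. A map $\psi:\calS\to\calS$ is \emph{cell-preserving} if $\psi(m)$ always lies in the cell of $m$.

\begin{definition}\label{def:benchmark}
Fix a \emph{pivot} $w>0$. Cut $m$ is \emph{allowed} for a contingent agent $t$ if
\[
\max\{w_t/w,\;w/w_t\}<\rho_m.
\]
It is also allowed, and is called \emph{tight}, if equality holds and $t$ is extreme. This means that $w_t<w$ and no agent has a smaller threshold, or that $w_t>w$ and no agent has a larger threshold. No cut is allowed for a predetermined agent.

Let $\beta(w)$ be the Bayes error of an observer who sees, for each agent, the cell of her signal under her allowed cuts. Put $\beta^*=\min_w\beta(w)$.
\end{definition}

Taking the most common weight as the pivot shows that $\beta^*\le\exp(-\Gamma\alpha_CT/B^2)$. For $M=2$, the observer sees each signal either fully or not at all, and $\beta^*=\beta_{k^*}$ with $k^*$ as in the introduction.

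\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(i)] In every mechanism, every exact strong equilibrium has error at least $\beta^*$.
\item[(ii)] There is a constant $K$ such that, for all large $T$ and every utility profile, some anonymous mechanism makes truth-telling an exact strong equilibrium with error at most $K\beta^*$.
\end{enumerate}
\end{theorem}

Part (i) holds even for mechanisms that know each agent's utility function. The mechanism in (ii) uses $B$, the prior, the signal distribution and the number of agents of each type and weight.

\subsection{Proof of the Lower Bound}
\subsubsection{Proof Sketch}
Two influential agents with very different thresholds can trade. Each shades her report toward the other's view, and both kinds of error fall. So an agent acting alone can influence the outcome only across cuts allowed by one common pivot. This does not finish the proof, because distinctions that matter to no individual could still matter jointly. A resampling argument shows that they would then give some coalition a profitable deviation.

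Fix an exact strong equilibrium $\Sigma$. Agent $t$ \emph{acts on} $m$ if she reports as $\Sigma$ prescribes for signal $m$. Let $(x_t^m,y_t^m)$ be the error vector when she always acts on $m$ and the others follow $\Sigma$. In the \emph{move} $m\to m'$, she acts on $m'$ when her signal is $m$ and otherwise follows $\Sigma$. By conditional independence, its effect is
\begin{equation}\label{eq:move}
\Delta=\bigl(P_{mL}(x_t^{m'}-x_t^m),\;P_{mH}(y_t^{m'}-y_t^m)\bigr).
\end{equation}

\subsubsection{No Trade Lemma}
\begin{lemma}\label{lem:trade}
There is $\theta^*\in\mathbb R$ such that $\Lambda_{\theta^*}(\Delta)\ge0$ for every move of every agent.
\end{lemma}
\begin{proof}
Let $J_t$ be the set of $\theta$ for which every move of $t$ has $\Lambda_\theta(\Delta)\ge0$. It is a closed interval, and it contains $\theta_t$ because $\Sigma$ is an equilibrium. Finitely many intervals that meet pairwise have a common point, so it suffices to show that any two of them meet.

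Suppose that $\theta$ lies strictly above $J_t$ and strictly below $J_{t'}$. Then $t$ has a move with effect $\Delta$ such that $\Lambda_\theta(\Delta)<0\le\Lambda_{\theta_t}(\Delta)$. Since $\theta_t<\theta$, this gives $\Delta x-\Delta y<0$. Likewise $t'$ has a move with effect $\Delta'$ such that $\Lambda_\theta(\Delta')<0$ and $\Delta'x-\Delta'y>0$. Choose $\lambda>0$ so that the two coordinates of $\Delta+\lambda\Delta'$ are equal. Their common value is $\Lambda_\theta(\Delta+\lambda\Delta')$, which is negative.

Let the two agents make these moves independently, with probabilities $\eta$ and $\lambda\eta$. The effect is $\eta(\Delta+\lambda\Delta')+O(\eta^2)$. For small $\eta$ both agents strictly gain, a contradiction.
\end{proof}

For an agent $t$ and a cut $m$, write $X=x_t^{m+1}-x_t^m$ and $Y=y_t^m-y_t^{m+1}$. The cut is \emph{active} for $t$ if $(X,Y)\ne(0,0)$.

\begin{claim}\label{claim:active}
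If cut $m$ is active for $t$, then $\theta_tX>0$ and $(1-\theta_t)Y>0$. The agents with active cuts all lie in one of the sets $F,C,U$. If that set is $C$, then some pivot allows all the active cuts.
\end{claim}
\begin{proof}
Apply \eqref{eq:move} to the moves $m\to m+1$ and $m+1\to m$. For both $\theta=\theta_t$ and $\theta=\theta^*$ we get
\begin{equation}\label{eq:window}
r_m(1-\theta)Y\le\theta X\le r_{m+1}(1-\theta)Y.
\end{equation}
Since $0<r_m<r_{m+1}$, the numbers $\theta X$ and $(1-\theta)Y$ are both zero or both positive. As $\theta_t\notin\{0,1\}$ and the cut is active, they are positive for $\theta_t$. In particular $X,Y\neq0$, so they are positive for $\theta^*$ too. Thus $\theta_t$ and $\theta^*$ lie in the same one of the intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. This proves the first two assertions.

Suppose $t\in C$, and take the pivot $w=\theta^*/(1-\theta^*)$. By \eqref{eq:window}, both $w_tX/Y$ and $wX/Y$ lie in $[r_m,r_{m+1}]$. Hence $\max\{w_t/w,w/w_t\}\le\rho_m$. If $w/w_t=\rho_m$, then $w_tX/Y=r_m$, so $t$ is indifferent to the move $m\to m+1$. That move has $\Delta x>0>\Delta y$, so it strictly benefits any agent with a smaller threshold. Such an agent would block together with $t$. Therefore none exists, and the cut is tight. The case $w_t/w=\rho_m$ is symmetric.
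\end{proof}

\subsubsection{Resampling Lemma}
For the rest of the lower bound, an agent's cells are those formed by her active cuts. For a set $Z$ of agents, define the deviation $\rH_Z$ as follows. Each member independently draws a fresh signal from $P_{\cdot H}$, conditioned on the cell of her true signal, and acts on it. This has no effect in world $H$, whatever strategies the others use. Define $\rL_Z$ in the same way from $P_{\cdot L}$. Write $\psi_t$ for the deviation in which $t$ acts on $\psi(S_t)$.

\begin{lemma}\label{lem:resample}
Suppose that $\rH_Z$ changes the error vector. Then there are $Z'\subset Z$, $t\in Z\setminus Z'$ and a cell-preserving $\psi$ such that $\rH_{Z'}$ has $\Delta=0$, while $(\rH_{Z'},\psi_t)$ has $\Delta x<0$ and $\Delta y=0$. The same holds with $\rL$ in place of $\rH$ and with $x$ and $y$ exchanged.
\end{lemma}
\begin{proof}
Add the agents of $Z$ one at a time. Let $t$ be the first whose addition changes the error vector, and let $Z'$ consist of her predecessors.

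Let $\psi$ be cell-preserving. In world $H$, the deviation $(\rH_{Z'},\psi_t)$ has the same effect as $\psi_t$ alone. Since $y_t^m$ is constant on cells, $\Delta y=0$. The deviation $\rH_{\{t\}}$ is a mixture of cell-preserving maps, so at least one such $\psi$ gives $\Delta x\ne0$.

The deviation $\rL_{\{t\}}$ is also such a mixture. Drawing the values $\psi(m)$ independently gives every cell-preserving map positive probability. In world $L$, the deviation $(\rH_{Z'},\rL_{\{t\}})$ has the same effect as $\rH_{Z'}$, namely $\Delta x=0$. So the values of $\Delta x$ average to zero with positive coefficients, and they are not all zero. One of them is negative. The second statement follows by symmetry.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exact}(i)}
By Claim~\ref{claim:active}, there are three cases.

\paragraph{Case 1: no predetermined agent has an active cut.}
Everyone in $C\cup U$ strictly gains when $\Delta x<0$ and $\Delta y=0$. So Lemma~\ref{lem:resample} shows that $\rH_{C\cup U}$ leaves the error vector unchanged. In the same way, $\rL_F$ leaves it unchanged.

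Consider the profile $(\rL_F,\rH_{C\cup U})$. It behaves like $\rH_{C\cup U}$ in world $L$ and like $\rL_F$ in world $H$, so its error is $I(\Sigma)$. Its outcome depends on the signals only through their cells. Some pivot $w$ allows all the active cuts, so $I(\Sigma)\ge\beta(w)\ge\beta^*$.

\paragraph{Case 2: some $t'\in F$ has an active cut $m$.}
Here $X<0$. Consider the \emph{swap} in which $t'$ acts on $m+1$ with probability $\eta/P_{mH}$ when her signal is $m$, and acts on $m$ with probability $\eta/P_{m+1,H}$ when her signal is $m+1$. The swap has no effect in world $H$. By itself it gives $\Delta x=-c_1\eta$, where $c_1=(1/r_m-1/r_{m+1})|X|>0$.

We claim that $\rL_{C\cup U}$ leaves the error vector unchanged. Otherwise Lemma~\ref{lem:resample} gives $Z'$, $t$ and $\psi$ such that $\rL_{Z'}$ has effect $0$ and $(\rL_{Z'},\psi_t)$ has effect $(0,-c_2)$, with $c_2>0$. Let $Z'$ play $\rL_{Z'}$, let $t$ apply $\psi$ with probability $c_1\eta/c_2$, and let $t'$ swap. The effect is $-c_1\eta(1,1)+O(\eta^2)$. For small $\eta$ everyone strictly gains, a contradiction.

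Agents in $C\cup U$ have no active cuts, so under $\rL_{C\cup U}$ they act on fresh samples from $P_{\cdot L}$. The claim, read in world $H$, now says the following. If $F$ acts on samples from $P_{\cdot H}$ and everyone else acts on samples from $P_{\cdot L}$, then $\acc$ wins with probability $\Pr_\Sigma(\acc\mid H)$.

The coalition $F$ can create this situation in world $L$ by always acting on fresh samples from $P_{\cdot H}$, which changes nothing in world $H$. Since $F$ does not block, $\Pr_\Sigma(\acc\mid H)\le\Pr_\Sigma(\acc\mid L)$. Hence $I(\Sigma)\ge\min\{P_L,P_H\}\ge\beta^*$.

\paragraph{Case 3: some agent in $U$ has an active cut.}
Exchange the two worlds and the two alternatives in Case 2. \qed

\subsection{The Product-Distortion Mechanism}\label{sec:mech}
Fix a pivot $w$ with $\beta(w)=\beta^*$, and let $\theta^*=w/(1+w)$. Definition~\ref{def:benchmark} involves finitely many comparisons between the pivot and the possible weights. We can therefore take $w$ from a finite set that depends only on $B$ and the signal distribution. This makes the constants below uniform. We assume here that no cut is tight. Appendix~\ref{app:tight} removes the assumption.

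The \emph{role} of an agent is $F$, $U$, or her weight $\omega$ if she is contingent. The \emph{census} lists how many agents have each role. Cells now refer to the allowed cuts of a role.

\paragraph{Scores.}
Fix a weight $\omega$, and let $w_-=\min\{\omega,w\}$ and $w_+=\max\{\omega,w\}$. For each allowed cut $i$ we can choose $z_i$ with
\begin{equation}\label{eq:z}
r_i/w_-<z_i<r_{i+1}/w_+.
\end{equation}
Define $\xi_\omega,\upsilon_\omega:\calS\to\mathbb R$ to be constant on cells, with $\xi_\omega$ rising by $z_i$ and $\upsilon_\omega$ falling by $1$ across cut $i$. Center them so that $\sum_mP_{mL}\xi_\omega(m)=\sum_mP_{mH}\upsilon_\omega(m)=0$. Roles without cuts, including $F$ and $U$, have zero scores. For a map $\psi:\calS\to\calS$, put
\[
\bar\xi=\sum_mP_{mL}\,\xi_\omega(\psi(m)),\qquad\bar\upsilon=\sum_mP_{mH}\,\upsilon_\omega(\psi(m)).
\]
Both vanish if $\psi$ is cell-preserving.

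\begin{claim}\label{claim:score}
If $\psi$ is not cell-preserving and $w'=\theta/(1-\theta)\in[w_-,w_+]$, then $\Lambda_\theta(\bar\xi,\bar\upsilon)>0$.
\end{claim}
\begin{proof}
By the centering,
\[
\Lambda_\theta(\bar\xi,\bar\upsilon)=(1-\theta)\sum_mP_{mL}\Bigl[w'\bigl(\xi_\omega(\psi(m))-\xi_\omega(m)\bigr)+r_m\bigl(\upsilon_\omega(\psi(m))-\upsilon_\omega(m)\bigr)\Bigr].
\]
Each allowed cut $i$ crossed upward from $m$ adds $w'z_i-r_m\ge w_-z_i-r_i>0$ to the bracket. Each one crossed downward adds $r_m-w'z_i\ge r_{i+1}-w_+z_i>0$.
\end{proof}

We use the claim only when $\theta$ is $\theta^*$ or a contingent threshold. There are finitely many such cases, so $\Lambda_\theta(\bar\xi,\bar\upsilon)\ge2\gamma$ in all of them for a constant $\gamma>0$. Let $Q$ be a constant exceeding the absolute value of every score by at least $1$. Let $\tau$ be the maximum of $\sum_{\text{cells }E}\sqrt{\Pr(E\mid L)\Pr(E\mid H)}$ over nonempty sets of cuts. The lowest cell is more likely in $L$ than in $H$, so $\tau<1$. Put
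\[
\eta=\min\Bigl\{\frac1{2Q},\;\frac\gamma{Q^2},\;\frac{\ln(1/\tau)}{2Q}\Bigr\},\qquad\delta=\frac{\beta^*}{\eta\gamma},\qquad\pi=\frac{p^2}4.
\]

\begin{algorithm}[H]
\caption{The Product-Distortion Mechanism}\label{mech:exact}
\begin{algorithmic}[1]
\STATE Each agent $t$ reports a role and a signal $s_t$. Let $\xi_t,\upsilon_t$ be the scores of her reported role.
\STATE If the reported roles do not match the census, stop. Output $\acc$ with probability $\pi$ if fewer than $|F|$ agents reported $F$, and with probability $1-\pi$ otherwise.
\STATE Compute
\[
f_\acc=\frac\delta{P_L}\prod_t\bigl(1+\eta\xi_t(s_t)\bigr),\qquad f_\rej=\frac\delta{P_H}\prod_t\bigl(1+\eta\upsilon_t(s_t)\bigr).
\]
\STATE Output $\acc$ with probability $f_\acc$ and $\rej$ with probability $f_\rej$. With the remaining probability, apply the Bayes rule to the cells of the reported signals.
\end{algorithmic}
\end{algorithm}

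The noise $\pi$ stops coalitions from using Step 2 as a more accurate voting rule. To check that Step 4 is well defined, let $k$ be the number of agents with an allowed cut. The inequality $\min\{a,b\}\le\sqrt{ab}$ gives $\beta^*\le\tau^k$. Each product is at most $e^{\eta Qk}\le\tau^{-k/2}\le(\beta^*)^{-1/2}$. So $f_\acc+f_\rej=O(\sqrt{\beta^*})$, which is below $1$ for large $T$.

\subsection{Proof of Theorem~\ref{thm:exact}(ii)}\label{sec:upper}
Under truth-telling, $P_L\E[f_\acc\mid L]=P_H\E[f_\rej\mid H]=\delta$. Hence
\begin{equation}\label{eq:truth}
x,y\le\delta+\beta^*\qquad\text{and}\qquad x+y\le2\delta+\beta^*=O(\beta^*).
\end{equation}
It remains to show that no coalition $D$ blocks.

Call a pure deviation \emph{orderly} if the reported roles do not depend on the signals and match the census. Any other pure deviation triggers Step 2 with probability at least $p$ in each world. This is clear if the roles are fixed. If some agent's role varies, then at most one of her roles matches the census once the other reports are given.

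\paragraph{Case 1: $D\subseteq F$ or $D\subseteq U$.}
Let $D\subseteq F$. Whenever all its members report $F$, the outcome is as under truth-telling. Otherwise $\acc$ wins with probability $\pi$. So an orderly deviation has $\Delta=0$. Any other pure deviation has $\Delta x\le\pi$ and, for large $T$, $\Delta y\ge p^2(1-\pi)-y>\pi$. Then $\Lambda_\theta(\Delta)>0$ for all $\theta<0$, and Lemma~\ref{lem:span} applies. A coalition inside $U$ cannot reduce the number of reports $F$, so the symmetric argument handles it.

\paragraph{Case 2: all other coalitions.}
Let $\theta$ be the point of the span of $D$ nearest to $\theta^*$. It is either $\theta^*$ or a contingent threshold, and it lies between $\theta^*$ and $\theta_t$ for every $t\in D$.

After a pure deviation that is not orderly, both coordinates of the error vector are at least $p^2\pi$. By \eqref{eq:truth}, $\Lambda_\theta(\Delta)>0$ for large $T$.

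In an orderly deviation, the members of $D$ permute their roles and apply maps to their signals. Let $j$ count the members whose map does not preserve the cells of their reported role. If $j=0$, then $\Delta=0$, because signals are identically distributed. Suppose $j\ge1$. Every role reported in $D$ is the true role of some member of $D$, so Claim~\ref{claim:score} applies to all $j$ maps with our $\theta$. By independence, the new error vector satisfies
\[
x'\ge\delta\prod_t(1+\eta\bar\xi_t),\qquad y'\ge\delta\prod_t(1+\eta\bar\upsilon_t).
\]
Now use the weighted AM--GM inequality, and $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$:
\begin{equation}\label{eq:amgm}
\Lambda_\theta(x',y')\ge(x')^\theta(y')^{1-\theta}\ge\delta\exp\bigl(j(2\eta\gamma-\eta^2Q^2)\bigr)\ge\delta e^{\eta\gamma}>\delta+\beta^*.
\end{equation}
By \eqref{eq:truth}, $\Lambda_\theta(\Delta)>0$. Lemma~\ref{lem:span} shows that $D$ cannot block. \qed

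\section{Unknown Distribution of Utilities}\label{sec:unknown}
Mechanism~\ref{mech:exact} is built from the census, while Mechanism~\ref{mech:approx} is not. We now ask what exact equilibria can achieve without such tuning.

\subsection{An Impossibility Result}
\begin{theorem}\label{thm:impossible}
Fix the prior, the signal distribution and $\kappa>0$. There is a bound $B$ such that, for all large $T$, some profile of contingent utilities has the following property. No mechanism that has a strategy profile of error at most $e^{-\kappa T}$ has an exact strong equilibrium for these utilities.
\end{theorem}
\begin{proof}
Choose integers $N>\max\{1,\ln(1/p)/\kappa\}$ and $G>(r_M/r_1)^2$, and let $B=G^{N-1}$. Divide the agents as evenly as possible into groups $0,\dots,N-1$. In group $i$, set $v_t(L,\rej)=G^i$, $v_t(H,\acc)=1$ and $v_t(L,\acc)=v_t(H,\rej)=0$.

No pivot allows cuts for two different groups. By Theorem~\ref{thm:exact}(i), an exact strong equilibrium has error at least
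\[
\beta_{\lceil T/N\rceil}\ge p^{\lceil T/N\rceil+1}>Be^{-\kappa T}
\]
for large $T$. Each agent's cost $a_tx+b_ty$ lies between $x+y$ and $B(x+y)$. So all agents strictly gain by switching to the profile of error at most $e^{-\kappa T}$, a contradiction.
\end{proof}

The theorem applies to the mechanism of~\cite{ST}, to Mechanism~\ref{mech:approx}, and to majority voting with one or two rounds. In particular, no sharper analysis can give $\varepsilon=0$ in~\cite[Theorem 3.3]{ST}.

\subsection{A Matching Mechanism for Binary Signals}
Let $M=2$. Suppose that the distribution of weights is common knowledge among the agents, although the mechanism does not know it. The mechanism is given only a sample size $k$.

The \emph{jurors} are the contingent agents with the most common weight, taking the smallest such weight in case of a tie. Let $\theta_J$ be their threshold. There are now four roles: $F$, $U$, juror and other contingent agent. A \emph{plan} consists of a census of these roles and a real cutoff $q$.

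Let $q_0$ solve $(P_H/P_L)\,r_2^{q_0}r_1^{k-q_0}=\theta_J/(1-\theta_J)$. A juror is thus indifferent when $q_0$ of $k$ signals are high. For large $k$ we have $1\le q_0\le k-1$. The \emph{true plan} has the true census and the cutoff
\[
q=\begin{cases}
q_0-\frac12&\text{if $q_0\in\mathbb Z$ and no threshold is above $\theta_J$,}\\
q_0+\frac12&\text{if $q_0\in\mathbb Z$, some threshold is above $\theta_J$ and none is below,}\\
q_0&\text{otherwise.}
\end{cases}
\]

\begin{algorithm}[H]
\caption{The Jury Mechanism}\label{mech:jury}
\begin{algorithmic}[1]
\STATE Each agent reports a role, a plan and a signal.
\STATE Suppose that all plans agree, match the reported roles and list at least $k$ jurors. Draw $k$ reported jurors uniformly and count their high reports. Output $\acc$ above $q$, output $\rej$ below $q$, and toss a fair coin at $q$.
\STATE Otherwise, check whether some plan was reported by a majority and lists more agents of role $F$ than reported both $F$ and that plan. Output $\acc$ with probability $1/T$ if so, and with probability $1-1/T$ if not.
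\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:jury}
Suppose $k/\ln T\to\infty$ and $k\le|C|/B^2$. For large $T$, truth-telling is an exact strong equilibrium of Mechanism~\ref{mech:jury}, with error at most $B\beta_k$.
\end{theorem}

Every $k=o(T)$ eventually satisfies the second condition. So for any $h(T)=o(T)$, a single mechanism achieves error at most $e^{-h(T)}$ for all parameters and all large $T$. By Theorem~\ref{thm:impossible}, $h$ cannot be linear.

\begin{proof}
The true plan minimizes $\Lambda_{\theta_J}$ among all rules based on $k$ signals. Comparing it with the Bayes rule gives $x+y\le B\beta_k=o(1/T)$.

Call a pure deviation orderly if roles and plans do not depend on the signals and Step 2 applies. As in Section~\ref{sec:upper}, any other pure deviation reaches Step 3 with probability at least $p$ in each world.

Let $D\subseteq F$. The true plan keeps a majority, so any changed role or plan makes $\acc$ win with probability $1/T$. A pure deviation therefore has either $\Delta=0$ or $\Delta x\le1/T<\Delta y$, and $D$ cannot block. The case $D\subseteq U$ is symmetric.

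The span of any other $D$ contains a point $\theta\in(0,1)$. We take $\theta=\theta_J$ if $D$ contains a juror. A pure deviation that is not orderly has $x',y'\ge p^2/T$, so $\Lambda_\theta(\Delta)>0$. If $D$ contains no juror, an orderly deviation keeps the true plan and the true jurors, so $\Delta=0$ and $D$ cannot block.

Suppose $D$ contains a juror. An orderly deviation induces, for each sample, a rule based on $k$ true signals. So $\Lambda_{\theta_J}(\Delta)\ge0$. A blocking deviation can therefore use only orderly deviations whose induced rules are all optimal for $\theta_J$. Such rules accept when more than $q_0$ true signals are high and reject when fewer are. If $q_0\notin\mathbb Z$, then $\Delta=0$. Otherwise $\Delta=\lambda(1-\theta_J,-\theta_J)$, where $\lambda$ is the change in the probability that the true count is $q_0$ and $\acc$ wins. Thus
\[
\Lambda_{\theta_t}(\Delta)=\lambda(\theta_t-\theta_J).
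\]
If no threshold is above $\theta_J$, the true plan always accepts at $q_0$, so $\lambda\le0$ and nobody gains. The case $q=q_0+\frac12$ is symmetric.

Finally, let there be thresholds on both sides of $\theta_J$. If $D$ contains everyone, then $\lambda\ne0$ hurts a member. If not, the plan is the true one, with $q=q_0$. Take any two sampled agents and a signal profile in which both are low and $q_0-1$ others are high. The reported count must be at most $q_0-1$. When both signals turn high, it must be at least $q_0+1$. So both agents report their signals truthfully. This holds for every pair, and hence $\Delta=0$.
\end{proof}

\section{Remarks, Limitations and Future Work}
Approximate and exact coalition-proofness are limited by different things. In the approximate case only the information of the predetermined agents is lost. In the exact case, disagreement among contingent agents also destroys information, and $\beta^*$ measures how much.

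Our exact mechanisms assume more than~\cite{ST} does: they need the distribution of weights, and not only the three type fractions. They are also randomized and need large $T$. Theorem~\ref{thm:approx} has none of these restrictions. We do not know whether exact equilibria with vanishing error exist when the agents themselves are ignorant of that distribution.

As in~\cite{ST}, coalitions form before signals arrive and do not pool them. We treat only two worlds and signals of full support. The optimal exact error for more worlds remains open, as does the trade-off between error and $\varepsilon$ for $0<\varepsilon\ll\beta_{|C|}$.

\appendix
\section{Extension to Tight Cuts}\label{app:tight}
We complete the proof of Theorem~\ref{thm:exact}(ii). At a tight cut, some misreports necessarily have zero cost. We calibrate the effect of a single misreport exactly, and we add a term that penalizes two or more.

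\paragraph{Free maps.}
At a tight cut, replace \eqref{eq:z} by $z_i=r_i/w_-=r_{i+1}/w_+$. The proof of Claim~\ref{claim:score} now gives $\Lambda_\theta(\bar\xi,\bar\upsilon)\ge0$. Call a map \emph{free} if it is not cell-preserving and equality holds. The same proof shows that a free map either has $w'=w_-$ and crosses cuts only upward, or has $w'=w_+$ and crosses cuts only downward. Choose constants $\gamma>0$ and $0<\mu\le Q$ such that $|\bar\xi|\ge\mu$ for free maps, and $\Lambda_\theta(\bar\xi,\bar\upsilon)\ge2\gamma$ for all other maps that are not cell-preserving.

Put $\chi_\omega=\xi_\omega$ if $\omega<w$, and $\chi_\omega=-\xi_\omega$ otherwise. Define $\bar\chi$ accordingly. Take $D$ and $\theta$ as in Case 2 of Section~\ref{sec:upper}. If a free map is available to $D$, there are two possibilities.
\begin{itemize}
\item $\theta\ne\theta^*$. Then $\theta$ is an extreme threshold, and all members of $D$ share it. All free maps go in the same direction.
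\item $\theta=\theta^*$. Then free maps go downward for $\omega<w$ and upward for $\omega>w$.
\end{itemize}
In both cases, $\bar\chi$ has the same sign for all free maps available to $D$.

\paragraph{The modified mechanism.}
Let $\zeta>0$ be a sufficiently small constant, and put $\eta=\zeta^{3/2}$ and $\delta=\beta^*/(p\eta^2)$. Let $\tilde\xi,\tilde\upsilon$ be centered scores that are constant on cells and within $\eta$ of $\xi,\upsilon$ in the maximum norm. In Step 3, use
\[
f_\acc=\frac\delta{P_L}\Bigl[\prod_t\bigl(1+\eta\tilde\xi_t(s_t)\bigr)+V\Bigr],\qquad f_\rej=\frac\delta{P_H}\prod_t\bigl(1+\eta\tilde\upsilon_t(s_t)\bigr),
\]
where
\[
V=\frac12\prod_t\bigl(1+\zeta\chi_t(s_t)\bigr)+\frac12\prod_t\bigl(1-\zeta\chi_t(s_t)\bigr).
\]
For small $\zeta$, the argument of Section~\ref{sec:mech} again gives $f_\acc+f_\rej=O(\sqrt{\beta^*})$. Truth-telling has error $O(\beta^*)$, and $\Lambda_\theta(x,y)\le\delta(1+\theta)+\beta^*$. Case 1, the deviations that are not orderly, and the case $j=0$ are handled as before.

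\paragraph{One misreport.}
Let an agent of weight $\omega$ always report $m$ while the others are truthful. The expectation of $V$ in world $L$ stays $1$, so
\[
\Delta=\delta\eta\bigl(\tilde\xi_\omega(m),\tilde\upsilon_\omega(m)\bigr)+e_\omega(m),
\]
where $e_\omega(m)$ is the change in the errors made by the Bayes branch of Step 4. Those errors are at most $\beta^*$ under truth-telling, so each coordinate of $e_\omega(m)$ has absolute value at most $\beta^*/p=\delta\eta^2$. Also, $e$ is centered, constant on cells, and continuous in $(\tilde\xi,\tilde\upsilon)$.

The map $(\tilde\xi,\tilde\upsilon)\mapsto(\xi,\upsilon)-e/(\delta\eta)$ therefore sends the compact convex set of admissible scores into itself. By Brouwer's theorem it has a fixed point, and we use these scores. An orderly deviation with $j=1$ then has exactly $\Delta=\delta\eta(\bar\xi,\bar\upsilon)$.

\paragraph{Several misreports.}
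Let $j\ge2$, and let $j_1$ of the $j$ maps be non-free. Write $\bar V=\E[V\mid L]$. The computation in \eqref{eq:amgm}, together with $e^u\ge1+u$, gives
\begin{equation}\label{eq:excess}
\frac{\Lambda_\theta(x',y')}\delta-(1+\theta)\ge2\gamma\eta j_1-(Q^2+1)\eta^2j+\theta(\bar V-1).
\end{equation}
By independence,
\begin{equation}\label{eq:cosh}
\bar V=\prod_t\sqrt{1-\zeta^2\bar\chi_t^2}\cdot\cosh\sigma\ge e^{-\zeta^2Q^2j}\cosh\sigma,\qquad\text{where }\sigma=\sum_t\operatorname{artanh}(\zeta\bar\chi_t).
\end{equation}
Put $c_0=\mu^2/(24Q^2)$. There are three cases.
\begin{itemize}
\item If $j_1\ge c_0j$, we use $\bar V\ge1-\zeta^2Q^2j$. The right side of \eqref{eq:excess} is then at least $(2\gamma c_0\zeta^{3/2}-O(\zeta^2))j$.
\item If $j_1=0$, the $j$ nonzero numbers $\bar\chi_t$ share a sign. Expanding the products in $V$ gives $\bar V\ge1+\binom j2\zeta^2\mu^2\ge1+\zeta^2\mu^2j/2$.
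\item If $0<j_1<c_0j$, then $j>1/c_0$ and $|\sigma|\ge\zeta(\mu(j-j_1)-2Qj_1)\ge\zeta\mu j/2$. The function $\ln\cosh u$ is convex, vanishes at $0$, and is at least $u^2/3$ on $[0,1]$. So for small $\zeta$,
\[
\ln\cosh\sigma\ge c_0j\ln\cosh\frac{\zeta\mu}{2c_0}\ge2Q^2\zeta^2j.
\]
By \eqref{eq:cosh}, we again have $\bar V\ge1+\zeta^2\mu^2j/2$.
\end{itemize}
In the last two cases, the right side of \eqref{eq:excess} is at least $(\theta\mu^2\zeta^2/2-O(\zeta^3))j$. For small $\zeta$ it is therefore at least $\zeta^3=\eta^2$ in all three. Since $\delta\eta^2>\beta^*$, we get $\Lambda_\theta(\Delta)>0$.

\paragraph{Conclusion.}
By Lemma~\ref{lem:span}, a blocking deviation must be a mixture of pure deviations that have $\Delta=0$ or use a single free map. So $\Lambda_\theta(\Delta)=0$. If the span of $D$ is a point, nobody strictly gains. If $\theta$ is interior to the span, then the affine function $\theta'\mapsto\Lambda_{\theta'}(\Delta)$ is nonpositive on the span and zero inside it, so it vanishes identically.

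In the remaining case, $\theta=\theta^*$ is an endpoint of the span, say the upper one. Free maps then go downward, so $\Delta x\le0\le\Delta y$. Thus $\Lambda_{\theta'}(\Delta)\ge0$ for all $\theta'\le\theta$, and again nobody in $D$ strictly gains. The lower endpoint is symmetric. \qed

\end{document}
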